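# A short proof of the limit law of ancestors' weights in the biparental Moran model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a biparental Moran population of size $N$, the fraction of genome inherited from a given ancestor eventually becomes the same in all individuals. Coron and Le Jan proved that, as $N\to\infty$, the joint moments of these fractions, multiplied by $N$, converge to those of independent variables, each equal to $0$ with probability $1/2$ and otherwise exponential with mean $2$. We give a short proof of their theorem that works forwards in time. Its main step is an identity, obtained by exchanging a parent with the dying individual, which shows that an explicit product over the population is a martingale up to a total error of order $1/N$.

## 1 Introduction

This note concerns the amount of genetic material that an individual leaves to the distant future when every offspring has two parents. Given the pedigree, the ancestry of a gene is a random walk. The weight of an ancestor is the probability that this walk reaches it, summed over the living individuals.

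For the biparental Wright–Fisher model, Chang [4] studied the time to common ancestors, and Derrida, Manrubia and Zanette [8] derived the distribution of the weights from an independence ansatz. Barton and Etheridge [2] related genetic contributions to reproductive value. For the Moran model, Coron and Le Jan [6] identified the limit law and proved asymptotic independence. They express a joint moment of degree $k$ as a stationary probability for $k$ lineages, and project the lineages onto a Markov chain on the partitions of $k$. They then estimate the transition probabilities of this chain, find the order of magnitude of its stationary law with the Markov chain tree theorem, and solve a recursion for the leading coefficients. We know of no other proof of their theorem. Later work, such as [5, 7], deals with selection.

Here we prove the theorem of [6] in full (Theorem 1), with no system of lineages and no recursion on moments. We give each ancestor a number, and let each newborn take the average of its parents' numbers. The sum of the squares of these numbers decreases in mean, which forces them to a common limit. A product over the population is nearly a martingale, and comparing its initial and final values gives the joint Laplace transform of the weights. A tail bound then gives the moments. The same argument covers any number of parents (Remark 2).

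Several ingredients are borrowed. The limit law, the forward recursion (1) and the monotonicity of the extreme weights come from [6]. Quadratic potentials are a standard tool for averaging processes [1, 3], and the tail bound uses the usual exponential supermartingale method. What we believe to be new is the product $\Phi_n$ below and the identity (4) for its drift.

## 2 Biparental Moran model

Let $N\ge3$ and $I=\{1,\dots,N\}$. Let $(\pi_n,\mu_n,\kappa_n)_{n\ge0}$ be independent uniform triples of distinct elements of $I$. Between times $n$ and $n+1$, a child of $\pi_n$ and $\mu_n$ takes the place of $\kappa_n$. We write $\mathcal F_n$ for the $\sigma$-field generated by the triples with index less than $n$, and $\mathbb E_n=\mathbb E(\,\cdot\mid\mathcal F_n)$.

Let $A_n(i,j)$ be the probability, given the pedigree, that a gene of individual $i$ at time $n$ descends from individual $j$ at time $0$. A newborn's gene comes from either parent with probability $1/2$. Hence $A_0$ is the identity matrix, and

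$$
A_{n+1}(i,j)=\begin{cases}\frac12\big(A_n(\pi_n,j)+A_n(\mu_n,j)\big)&\text{if } i=\kappa_n,\\ A_n(i,j)&\text{otherwise.}\end{cases}\tag{1}
$$

The weight of ancestor $j$ at time $n$ is $M_n(j)=\sum_{i\in I}A_n(i,j)$.

To follow several ancestors at once, fix $t\in[0,\infty)^N$ and set

$$
v_n(i)=\sum_j A_n(i,j)\,t_j,\qquad S_n=\sum_i v_n(i)=\sum_j t_jM_n(j),\qquad Q_n=\sum_i v_n(i)^2 .
$$

Thus $v_0=t$ and $0\le v_n(i)\le\max_j t_j$. When $n$ is fixed, we abbreviate

$$
a=v_n(\pi_n),\qquad b=v_n(\mu_n),\qquad c=v_n(\kappa_n),\qquad m=\frac{a+b}2 .
$$

By (1), the step from $v_n$ to $v_{n+1}$ replaces the entry $c$ by $m$. *Given $\mathcal F_n$, the triple $(a,b,c)$ is exchangeable.* We put

$$
\delta_n=\mathbb E_n(a-b)^2=\frac1{N(N-1)}\sum_{i\ne i'}\big(v_n(i)-v_n(i')\big)^2 .
$$

**Lemma 1.** *We have $\mathbb E_n(m-c)=0$ and $\mathbb E_n(m^2-c^2)=-\delta_n/4$. Consequently,*

$$
\sum_{n\ge0}\mathbb E\,\delta_n\le4\sum_j t_j^2 .\tag{2}
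$$

*Proof.* Both identities follow from exchangeability, the second because $m^2=\frac12(a^2+b^2)-\frac14(a-b)^2$. Since $Q_{n+1}-Q_n=m^2-c^2$, we get $\mathbb E\,\delta_n=4(\mathbb EQ_n-\mathbb EQ_{n+1})$. Sum over $n$ and use $Q_n\ge0$. $\square$

We can now state the result.

**Theorem 1** (Coron and Le Jan [6]).

*(i) For each $j\in I$ there is a random variable $A_\infty(j)$ such that, almost surely, $A_n(i,j)\to A_\infty(j)$ for all $i\in I$ as $n\to\infty$. In particular, $M_n(j)\to M_\infty(j)=NA_\infty(j)$ almost surely.*

*(ii) For all integers $l\ge1$ and $k_1,\dots,k_l\ge1$,*

$$
\mathbb E\big(M_\infty(1)^{k_1}\cdots M_\infty(l)^{k_l}\big)\xrightarrow[N\to\infty]{}\prod_{j=1}^l2^{k_j-1}k_j!\,.
$$

The exponents are positive, as in the proof in [6]. Our argument also allows zero exponents, for which the corresponding factor of the limit is $1$.

Let $R_1,R_2,\dots$ be independent variables, each equal to $0$ with probability $1/2$ and otherwise exponential with parameter $1/2$. Their moments are $\mathbb ER_1^k=2^{k-1}k!$ for $k\ge1$, and their Laplace transform is

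$$
h(x)=\mathbb E\,e^{-xR_1}=\frac{1+x}{1+2x},\qquad x\ge0 .
$$

The proof of (ii) also gives Corollary 1 of [6], with a rate.

**Corollary 1.** *For fixed $l$, the vector $(M_\infty(1),\dots,M_\infty(l))$ converges in law to $(R_1,\dots,R_l)$ as $N\to\infty$. At each point of $[0,\infty)^l$, the two Laplace transforms differ by $O(1/N)$.*

**Remark 1.** The idea of the proof is the following. If the final weights of the individuals alive at time $n$ were independent copies of $R_1$, then $\mathbb E_n\exp(-\sum_jt_jM_\infty(j))$ would equal $\prod_ih(v_n(i))$, and this product would be a martingale. We compute how far it is from being one.

**Remark 2.** Suppose that each child has $p\ge2$ equally contributing parents, the $p+1$ individuals involved being distinct and uniformly chosen. The same proof gives consensus, and convergence in law and in moments to independent variables that vanish with probability $1/p$ and are otherwise exponential with parameter $1-1/p$. Such an extension is conjectured in [6, Remark 2]. The parameter $1/p$ proposed there must be corrected, since the weights have mean $1$.

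## 3 Proofs

We use two textbook facts. First, laws on $[0,\infty)^l$ converge weakly to a given law if their Laplace transforms converge pointwise to its Laplace transform. Second, if nonnegative variables converge in law and are bounded in $L^2$, then their means converge to the mean of the limit. See [9, Theorem 5.3 and Lemma 4.11].

### Proof of Theorem 1 and Corollary 1

**(i)** Take for $t$ the $j$-th coordinate vector, so that $v_n(i)=A_n(i,j)$. By (2), $\delta_n\to0$ almost surely, and therefore $\max_iv_n(i)-\min_iv_n(i)\to0$. By (1), the maximum is nonincreasing and the minimum is nondecreasing. They thus have a common limit, which proves (i).

For general $t$, it follows that every $v_n(i)$ converges almost surely to $S_\infty/N$, where $S_\infty=\sum_jt_jM_\infty(j)$.

**(ii)** *Step 1: a near-martingale.* Let $\Phi_n=\prod_{i\in I}h(v_n(i))\in(0,1]$. We claim that

$$
0\le\Phi_n-\mathbb E_n\Phi_{n+1}\le\frac{\delta_n}{2(N-2)} .\tag{3}
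$$

Only one factor changes at time $n$, so

$$
1-\frac{\Phi_{n+1}}{\Phi_n}=1-\frac{h(m)}{h(c)}=\frac{(a-c)+(b-c)}{2(1+c)(1+a+b)} .
$$

Take conditional expectations. Exchanging $a$ and $b$ gives the first equality below, and exchanging $a$ and $c$ gives the second:

$$
\begin{aligned}
1-\frac{\mathbb E_n\Phi_{n+1}}{\Phi_n}
&=\mathbb E_n\,\frac{a-c}{(1+c)(1+a+b)}\\
&=\frac12\,\mathbb E_n\left[\frac{a-c}{(1+c)(1+a+b)}-\frac{a-c}{(1+a)(1+b+c)}\right]\\
&=\frac12\,\mathbb E_n\,\frac{b\,(a-c)^2}{(1+a)(1+c)(1+a+b)(1+b+c)} .
\end{aligned}\tag{4}
$$

The last fraction lies between $0$ and $(a-c)^2\,b/(1+b)$. Given $\mathcal F_n$, $\pi_n$ and $\kappa_n$, the site $\mu_n$ is uniform among $N-2$ sites. The conditional mean of $b/(1+b)$ is therefore at most

$$
\frac1{N-2}\sum_i\frac{v_n(i)}{1+v_n(i)}\le\frac1{N-2}\prod_i\left(1+\frac{v_n(i)}{1+v_n(i)}\right)=\frac1{(N-2)\,\Phi_n}.
$$

As $\mathbb E_n(a-c)^2=\delta_n$, this proves (3).

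Now take expectations in (3) and sum over $n$. By (2), part (i) and bounded convergence,

$$
0\le\prod_jh(t_j)-\mathbb E\big[h(S_\infty/N)^N\big]\le\frac2{N-2}\sum_jt_j^2 .\tag{5}
$$

*Step 2: a tail bound.* Take again for $t$ the $j$-th coordinate vector, so that $S_n=M_n(j)$ and $a,b,c\in[0,1]$. Let $Z_n=\exp(S_n/32+Q_n/64)$. Then $Z_{n+1}=Z_ne^X$, where

$$
X=\frac{m-c}{32}+\frac{m^2-c^2}{64}=\frac{(m-c)(2+m+c)}{64}.
$$

Lemma 1 gives $\mathbb E_nX=-\delta_n/256$. Also $|X|\le|m-c|/16$ and $(m-c)^2\le\frac12(a-c)^2+\frac12(b-c)^2$, so $\mathbb E_nX^2\le\delta_n/256$. Since $|X|\le1$, we have $e^X\le1+X+X^2$, and hence $\mathbb E_nZ_{n+1}\le Z_n$. By Fatou's lemma,

$$
\mathbb E\,e^{M_\infty(j)/32}\le Z_0=e^{3/64}.\tag{6}
$$

In particular, every moment of $M_\infty(j)$ is bounded uniformly in $N$ and $j$.

*Step 3: conclusion.* Fix $t_1,\dots,t_l\ge0$ and set $t_j=0$ for $j>l$. For $x\ge0$, both $h(x)=1-x+\frac{2x^2}{1+2x}$ and $e^{-x}$ belong to $[0,1]$ and to $[1-x,\,1-x+2x^2]$. Thus

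$$
|h(x)^N-e^{-Nx}|\le N\,|h(x)-e^{-x}|\le2Nx^2 .
$$

Applying this with $x=S_\infty/N$ and using (5), we obtain

$$
\left|\,\mathbb E\exp\Big(-\sum_{j=1}^lt_jM_\infty(j)\Big)-\prod_{j=1}^lh(t_j)\right|\le\frac2{N-2}\sum_{j=1}^lt_j^2+\frac2N\,\mathbb ES_\infty^2 .
$$

By (6), the right-hand side is $O(1/N)$. This proves Corollary 1.

It follows that $\prod_{j\le l}M_\infty(j)^{k_j}$ converges in law to $\prod_{j\le l}R_j^{k_j}$. The former product is at most $\sum_{j\le l}M_\infty(j)^{k_1+\dots+k_l}$, so it is bounded in $L^2$ by (6). Its mean therefore converges to $\prod_{j\le l}\mathbb ER_j^{k_j}=\prod_{j\le l}2^{k_j-1}k_j!$. $\square$

### Proof of Remark 2

Let $a_1,\dots,a_p$ be the parents' values and $m$ their mean. Put $a=a_1$, $b=a_2+\dots+a_p$ and $\delta_n=\mathbb E_n(a-c)^2$. Then

$$
\mathbb E_n(m-c)=0,\qquad\mathbb E_n(m-c)^2\le\delta_n,\qquad\mathbb E_n(m^2-c^2)=-\frac{p-1}{2p}\,\delta_n\le-\frac{\delta_n}4 ,
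$$

so (2), part (i) and Step 2 still hold.

With $\varepsilon=1/(p-1)$, the announced law has Laplace transform $h(x)=(1+\varepsilon x)/(1+p\varepsilon x)$. We have $1-h(m)/h(c)=(m-c)/\big((1+\varepsilon c)(1+\varepsilon a+\varepsilon b)\big)$. Using the symmetry between the parents and then exchanging $a$ and $c$, we find that the right-hand side of (4) becomes

$$
\frac{\varepsilon^2}2\,\mathbb E_n\,\frac{b\,(a-c)^2}{(1+\varepsilon a)(1+\varepsilon c)(1+\varepsilon a+\varepsilon b)(1+\varepsilon b+\varepsilon c)} .
$$

Now $b/(1+\varepsilon b)\le\sum_{r\ge2}a_r/(1+\varepsilon a_r)$ and $1/h(x)=1+x/(1+\varepsilon x)$. The argument of Step 1 then gives (3), with the upper bound multiplied by $\varepsilon^2(p-1)\le1$. Finally, $1-x\le h(x)\le1-x+2x^2$ because $p\varepsilon\le2$, so Step 3 applies with the new limit law. $\square$
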